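\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Value of the Waiter-Client Maximum Degree Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Waiter-Client Maximum Degree game with bias $q$, Waiter repeatedly offers $q+1$ new edges of $K_n$ and Client keeps one of them. Waiter wants the maximum degree of Client's graph to be large, and Client wants it to be small. Let $D(n,q)$ be this maximum degree under perfect play. Krivelevich and Trumer proved that $D(n,1)=\frac n2+\Theta(\sqrt{n\ln n})$, and asked whether the constant in the second term is $1/\sqrt2$, as it is in the random graph. We show that Client does better than that:
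\[
D(n,1)=\frac n2+\frac12\sqrt{n\ln n}+O\left(\sqrt{\frac n{\ln n}}\right).
\]
More generally, for all $n$ and $q$ we show that $D(n,q)$ lies where the expected number of vertices of degree \emph{exactly} $d$ in $G(n,\frac1{q+1})$ drops from a large absolute constant to a small one. This answers all three open questions of Krivelevich and Trumer. We also find the asymptotic value of the critical bias for forcing a vertex of any fixed degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring theme in the theory of positional games is that two perfect players often reach much the same outcome as two random players. This principle is known as the \textit{probabilistic intuition}; see the monographs \cite{BeckBook,HKSS}. It has been especially successful for \textbf{Waiter-Client} games, which go back to Beck \cite{BeckPC}. Such a game has a finite board and a positive integer $q$, the \textit{bias}. A round consists of Waiter selecting $q+1$ free elements of the board, of which Client takes one and Waiter takes the others. Once at most $q$ free elements are left, they go to Waiter and play stops. Waiter's aim is to force Client's elements to have a given increasing property. Lowering the bias can only help her, and the least bias for which Client wins is called the \textit{critical bias}. Many instances of the probabilistic intuition for these games can be found in \cite{BHKL,BHL}. Recently Nenadov \cite{Nenadov} proved that, for every increasing property, the critical bias is at least a constant times the reciprocal of the threshold probability.

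This paper is about the game $WC_\Delta(n,q,d)$, in which the board is $E(K_n)$, the bias is $q$, and Waiter wins if Client ends up with a vertex of degree at least $d$. Let $D(n,q)$ be the largest $d$ for which Waiter has a winning strategy. Krivelevich and Trumer \cite{KT} proved that for large $n$,
\begin{equation}\label{eq:KT}
\frac n2+\frac{\sqrt{n\ln n}}{500}\le D(n,1)\le \frac n2+(1+o(1))\sqrt{\frac{n\ln n}2}.
\end{equation}
They also found the leading term of $D(n,q)$ for $q=o(n/\ln n)$, and for $q=\omega(n/\ln n)$ outside certain intervals. They left three questions open \cite[Questions 5.1--5.3]{KT}: the constant in \eqref{eq:KT}, the order of the second term for fixed $q\ge2$, and the leading term for $q=\Theta(n/\ln n)$. We are not aware of any later improvement of their bounds. (For recent work on related degree games in regular graphs, see \cite{Gyorffy}.)

The upper bound in \eqref{eq:KT} is the typical maximum degree of the random graph $G(n,\frac12)$, and it was suggested in \cite{KT} that it might be the truth. Our first result shows that it is not.

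\begin{theorem}\label{thm:unbiased}
$\displaystyle D(n,1)=\frac n2+\frac12\sqrt{n\ln n}+O\left(\sqrt{\frac n{\ln n}}\right)$.
\end{theorem}

The error term has the same order as the fluctuations of $\Delta(G(n,\frac12))$. Theorem \ref{thm:unbiased} is a special case of a criterion that holds for every bias. Throughout the paper we write
\[
p=\frac1{q+1},\qquad \mu=(n-1)p,\qquad \lambda(d)=n\binom{n-1}{d}p^d(1-p)^{n-1-d}.
\]
Thus $\lambda(d)$ is the expected number of vertices of degree exactly $d$ in $G(n,p)$. In Section \ref{sec:general} we prove the following two theorems, which are our main results.

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $n,q,d$ be positive integers with $d\ge\mu$. If $\lambda(d)\le10^{-5}$, then Client wins $WC_\Delta(n,q,d)$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $n,q,d$ be positive integers with $d\ge\mu$. If $\lambda(d)\ge C_0$, then Waiter wins $WC_\Delta(n,q,d)$.
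\end{theorem}

The maximum degree of $G(n,p)$ is governed by the expected number of vertices of degree \emph{at least} $d$, so the game and the random graph obey different rules. Informally, Waiter can push a vertex above its fair share only by playing it against other vertices that are in about the same position. The largest degrees of a dense random graph are too thinly spread for this.

In Section \ref{sec:biases} we work out what the criterion gives in each range of $q$. The next theorem contains Theorem \ref{thm:unbiased} and answers the first two questions of \cite{KT}.

\begin{theorem}\label{thm:small}
If $q=o(n/\ln n)$, then
\[
D(n,q)=\frac n{q+1}+\left(1+O\left(\frac1{\ln n}+\sqrt{\frac{q\ln n}{n}}\right)\right)\frac{\sqrt{qn\ln(qn)}}{q+1}.
\]
\end{theorem}

In this range $\Delta(G(n,p))$ is with high probability $np+(1+o(1))\sqrt{2np(1-p)\ln n}$; see \cite[Chapter 3]{Bollobas}. For $q=n^{\alpha+o(1)}$, the ratio between the second terms in the game and in the random graph is therefore asymptotic to $\sqrt{(1+\alpha)/2}$. The probabilistic intuition predicts the second term correctly only when $q=n^{1-o(1)}$.

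The third question of \cite{KT} is answered as follows.

\begin{theorem}\label{thm:medium}
Fix $t>0$, let $q=\lfloor tn/\ln n\rfloor$, and let $c>1$ be the solution of $c\ln c-c+1=t$. Then
\[
D(n,q)=c\,\frac{n}{q+1}-\frac{\ln\ln n}{2\ln c}+O_t(1).
\]
\end{theorem}

For larger bias, the factor $1+o(1)$ in \cite[Theorem 1.3]{KT} can be replaced by an additive error of one.

\begin{theorem}\label{thm:large}
Let $q=\omega(n/\ln n)$, and let $d^*$ be the largest integer with $\lambda(d^*)\ge1$. Then $|D(n,q)-d^*|\le1$ for all large $n$.
\end{theorem}

Finally, for fixed $d$ the critical bias is known to have order $n^{1+1/d}$; see \cite[Theorem 1.4]{KT}, and \cite{BHL} for general trees. We determine the constant.

\begin{theorem}\label{thm:star}
For every fixed $d\ge2$, the critical bias of $WC_\Delta(n,q,d)$ is $(1+o(1))(d!)^{-1/d}\,n^{1+1/d}$.
\end{theorem}

Both of our strategies build on earlier ideas. Client uses a potential function in the tradition of Erd\H{o}s and Selfridge \cite{ES}, as was done for degrees in \cite{AKSS,KT}. What we add is a separate treatment of the few most dangerous vertices, for which he uses the greedy carpool algorithm of Fagin and Williams \cite{FW}. Waiter's strategy is a biased relative of the Advantage Process of \cite{KT}. We compare it with a random walk, in the spirit of the work on deterministic random walks in \cite{CDST,CE}. The sharp form of the lower bound comes from stopping this walk at a suitable line.

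\section{Preliminaries}\label{sec:prelim}

We write $d_C(v)$ for the current degree of $v$ in Client's graph. An edge is \textit{free} if it has not been offered. We put $x^+=\max\{x,0\}$. Note that $p\le\frac12$ always.

Let $S_k$ denote a binomial random variable with parameters $k$ and $p$, and let $b_k(j)=\Pr(S_k=j)$. For $0\le j\le k$ we have
\begin{equation}\label{eq:ratio}
\frac{b_k(j+1)}{b_k(j)}=\frac{(k-j)p}{(j+1)(1-p)}=1-\frac{j+1-(k+1)p}{(j+1)(1-p)}.
\end{equation}
This ratio decreases with $j$, so $b_k$ is log-concave, and its maximum is attained at $\lfloor(k+1)p\rfloor$. By Stirling's formula, for $1\le j\le0.9k$,
\begin{equation}\label{eq:stirling}
b_k(j)=\Theta(j^{-1/2})\,e^{-kI(j/k)},\quad\text{where}\quad I(x)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}\le\frac{(x-p)^2}{p(1-p)},
\end{equation}
and the implied constants are absolute. We use Chernoff's bound in the form \cite[Theorem 2.1]{JLR}
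\begin{equation}\label{eq:chernoff}
\Pr(S_k\ge kp+y)\le\exp\left(-\frac{y^2}{2(kp+y/3)}\right)\qquad(y\ge0).
\end{equation}
We also need the standard identity
\begin{equation}\label{eq:stein}
\E\left[\left(\frac{S_k}k-p\right)f(S_k)\right]=p(1-p)\,\E\left[f(S_{k-1}+1)-f(S_{k-1})\right],
\end{equation}
valid for every function $f$. To check it, write $S_k=\xi_1+\dots+\xi_k$ with independent Bernoulli variables $\xi_i$, and note that $\E[(\xi_i-p)f(S_k)]$ equals the right-hand side for each $i$.

The following two lemmas are known, and we include short proofs. The first concerns the greedy carpool algorithm of \cite{FW}. The optimal bound in it is $(K-1)/2$; see \cite{CNPTW}, and also \cite{AANRSW}.

\begin{lemma}\label{lem:carpool}
Let $H$ be a set of size $K$, and start with $y_v=0$ for all $v\in H$. In each step a probability distribution $\pi$ on $H$ is presented. We choose an element $u$ of its support for which $y_u$ is smallest, add $1$ to $y_u$, and subtract $\pi(v)$ from $y_v$ for every $v\in H$. Then $y_v\le K-1$ for all $v$ at all times.
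\end{lemma}

\begin{proof}
Write $y(A)=\sum_{v\in A}y_v$. We show by induction that $y(A)\le|A|(K-|A|)$ for all $A\subseteq H$. A step can increase $y(A)$ only if $u\in A$ and some $v\notin A$ lies in the support of $\pi$. In that case $y_u\le y_v$, so before the step, with $s=|A|$,
\[
2y(A)\le y(A\setminus\{u\})+y(A\cup\{v\})\le(s-1)(K-s+1)+(s+1)(K-s-1)=2s(K-s)-2.
\]
Since $y(A)$ grows by at most $1$, the bound is preserved.
\end{proof}

The second is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\begin{lemma}\label{lem:cycle}
Let $Z_j=\xi_1+\dots+\xi_j$, where the $\xi_i$ are independent Bernoulli variables with mean $p$, and let $c>0$. Then
\[
\Pr\left(Z_j>cj\text{ for all }1\le j\le k\;\middle|\;Z_k\right)\ge\frac{Z_k}k-c.
\]
\end{lemma}

\begin{proof}
Call a sequence $\xi_1,\dots,\xi_k$ \textit{good} if it satisfies the event in question. Given $Z_k$, the distribution of the sequence is invariant under cyclic shifts. So it suffices to show that a sequence with sum $z>ck$ has at least $z-ck$ good shifts. Extend the sequence periodically, and put $W_j=Z_j-cj$ and $M_j=\min_{l\ge j}W_l$. Then $M_k-M_0=z-ck$. If $M_{j+1}>M_j$, then $M_j=W_j<W_l$ for all $l>j$. Hence the shift starting at $\xi_{j+1}$ is good, and $M_{j+1}-M_j\le W_{j+1}-W_j\le1$. This must happen for at least $z-ck$ values $j\in\{0,\dots,k-1\}$.
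\end{proof}

\section{General Bias}\label{sec:general}

\subsection{Upper Bound}

In this subsection we give two strategies for Client and deduce Theorem \ref{thm:upper}. Let $k_v$ be the current number of free edges at a vertex $v$. When an offer has been made, let $j_v$ be the number of offered edges at $v$; these are still counted in $k_v$ until the round is over.

For a convex non-decreasing function $g:\mathbb R\to[0,\infty)$, define
\[
\phi_k(x)=\E\,g(x+S_k).
\]
The function $\phi_k$ is again convex and non-decreasing, and $\phi_k\ge g$.

\begin{claim}\label{clm:convex}
For integers $0\le j\le k$ and real $x$,
\begin{align}
\phi_k(x)&\ge\phi_{k-j}(x)+jp\left(\phi_{k-j}(x+1)-\phi_{k-j}(x)\right),\label{eq:convA}\\
\phi_k(x)&\ge\phi_{k-j}(x+jp).\label{eq:convB}
\end{align}
\end{claim}

\begin{proof}
Put $f=\phi_{k-j}$, so that $\phi_k(x)=\E f(x+S_j)$. By convexity, $f(x+s)\ge f(x)+s(f(x+1)-f(x))$ for every integer $s$. This gives \eqref{eq:convA}, and \eqref{eq:convB} is Jensen's inequality.
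\end{proof}

The first strategy is the usual one.

\begin{proposition}\label{prop:first}
If $n\,\E(S_{n-1}-d+1)^+<1$, then Client wins $WC_\Delta(n,q,d)$.
\end{proposition}

\begin{proof}
Take $g(x)=(x-d+1)^+$ and consider $\sum_v\phi_{k_v}(d_C(v))$, which is initially less than $1$. If Client chose an offered edge uniformly at random, then $d_C(v)$ would grow by one with probability $j_vp$. By \eqref{eq:convA}, the sum would not increase in expectation. So Client always has a choice that keeps the sum below $1$. Then $g(d_C(v))<1$, that is, $d_C(v)<d$, for every $v$.
\end{proof}

The second strategy allows the initial potential to be much larger than $1$. This is where Client gains over random play.

\begin{theorem}\label{thm:client}
Let $a\ge\mu$ be real and let $Q=n\,\E\left[((S_{n-1}-a)^+)^2\right]$. Then
\[
D(n,q)\le a+8Q^{1/3}+3.
\]
\end{theorem}

\begin{proof}
If $Q=0$ then $a\ge n-1$ and there is nothing to prove. Otherwise put $\theta=Q^{2/3}$ and $g(x)=((x-a)^+)^2$. Client maintains two real numbers $x_v,y_v$ for each vertex, initially zero, and a set $H$ of \textit{heavy} vertices, initially empty. Write $\phi(v)=\phi_{k_v}(x_v)$. Before each round, every vertex with $\phi(v)\ge\theta$ is added to $H$. No vertex ever leaves $H$. The potential of the game is
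\[
\Psi=\sum_{v\notin H}\phi(v)+\sum_{v\in H}\frac{\phi(v)+\theta}2 .
\]
Initially $\Psi=Q$, and adding a vertex to $H$ does not increase $\Psi$. Call a round \textit{special} if every offered edge has a heavy endpoint, and \textit{ordinary} otherwise. Client plays as follows.

\begin{itemize}
\item In a special round, he names one heavy endpoint of each offered edge as its \textit{owner}. Let $\pi(v)$ be $p$ times the number of offered edges owned by $v$, so that $\pi$ is a probability distribution on $H$. He claims an edge whose owner $u$ has the smallest value $y_u$, and updates the numbers $y_v$ as in Lemma \ref{lem:carpool}. He also adds $\pi(v)$ to $x_v$ for every $v$.
\item In an ordinary round, put
\[
\gamma_v=\phi_{k_v-j_v}(x_v+1)-\phi_{k_v-j_v}(x_v),
\]
and let $\omega_v=\frac12$ for $v\in H$ and $\omega_v=1$ for $v\notin H$. He claims an offered edge $uv$ that minimizes $\omega_u\gamma_u+\omega_v\gamma_v$, and adds $1$ to $x_u$ and to $x_v$.
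\end{itemize}

We first check that $\Psi$ never increases. In a special round $\pi(v)\le j_vp$, so by \eqref{eq:convB} no $\phi(v)$ increases. In an ordinary round, Client's choice minimizes the new value of $\Psi$. By \eqref{eq:convA}, the average of this new value over his $q+1$ options is at most the old value. Thus $\Psi\le Q$ throughout. Every heavy vertex contributes at least $\theta/2$ to $\Psi$, so the final size $K$ of $H$ satisfies
\begin{equation}\label{eq:K}
K\le 2Q/\theta=2Q^{1/3}.
\end{equation}

Next we claim that at all times, for every vertex $v$,
\begin{equation}\label{eq:x}
x_v+pk_v\le a+4\sqrt\theta+3.
\end{equation}
Initially the left-hand side is $\mu\le a$. It can increase only in an ordinary round in which Client claims an edge at $v$. Consider such a round. For all real $x$ we have
\[
2(x-a)\le g(x+1)-g(x)\le2(x-a)^++1.
\]
Taking expectations, and using the Cauchy-Schwarz inequality for the upper bound, we get for every vertex $w$
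\[
2\left(x_w+p(k_w-j_w)-a\right)\le\gamma_w\le2\sqrt{\phi(w)}+1.
\]
Some offered edge has no heavy endpoint, and for this edge the quantity that Client minimizes is at most $4\sqrt\theta+2$. All the $\gamma_w$ are non-negative, so $\gamma_v/2\le4\sqrt\theta+2$. The new value of $x_v+pk_v$ is therefore
\[
x_v+1+p(k_v-j_v)\le a+\frac{\gamma_v}2+1\le a+4\sqrt\theta+3,
\]
which proves \eqref{eq:x}.

It remains to count Client's edges at a vertex $v$. The sum $x_v+y_v$ counts exactly those claimed in ordinary rounds, together with those claimed in special rounds and owned by $v$. Each of his other edges at $v$ is owned by its other endpoint, which is heavy. There are at most $K$ such edges, because $K_n$ is a simple graph. Also $y_v\le K$: for heavy $v$ this is Lemma \ref{lem:carpool}, applied to the final set $H$, and otherwise $y_v=0$. By \eqref{eq:K} and \eqref{eq:x},
\[
d_C(v)\le x_v+2K\le a+8Q^{1/3}+3.\qedhere
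\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $d\le n-1$. Write $b=b_{n-1}$ and $M=\lfloor np\rfloor$. The maximum of $b$ is $b(M)\ge1/n>2b(d)$. Since $M\le\mu+p<d+1$, it follows that $M<d$. Let $a$ be the smallest integer greater than $M$ with $b(a)\le2b(d)$. Then $\mu<a\le d$ and $b(a-1)>2b(d)$. Put $L=d-a+1$.

By log-concavity, $b(j+L)\le b(j)\,b(d)/b(a-1)\le b(j)/2$ for all $j\ge a-1$. Hence, for $i\ge0$ and $a+iL\le j<a+(i+1)L$, we have $b(j)\le2^{1-i}b(d)$ and $j-a+1\le(i+1)L$. Summing over these blocks gives
\begin{align*}
n\,\E(S_{n-1}-d+1)^+&\le\lambda(d)L^2\sum_{i\ge0}(i+1)2^{1-i}=8L^2\lambda(d),\\
Q=n\,\E\left[((S_{n-1}-a)^+)^2\right]&\le\lambda(d)L^3\sum_{i\ge0}(i+1)^22^{1-i}=24L^3\lambda(d).
\end{align*}
If $L\le8$, then $8L^2\lambda(d)<1$ and Client wins by Proposition \ref{prop:first}. If $L\ge9$, we use $24\cdot10^{-5}<16^{-3}$ and Theorem \ref{thm:client} to get $D(n,q)\le a+L/2+3<a+L-1=d$.
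\end{proof}

\subsection{Lower Bound}

In this subsection we prove Theorem \ref{thm:lower}. We first describe a procedure by which Waiter makes Client's degrees imitate a binomial distribution. We then build a strategy from it, and finally choose the parameters.

\subsubsection{Bucket Process}

Waiter keeps a set $A$ of \textit{active} vertices and sets of free edges $B_0,B_1,\dots$, called \textit{buckets}, which start out empty. A \textit{pass} uses a \textit{partner} $u\notin A$ whose edges to $A$ are all free and lie in no bucket. Waiter goes through the vertices $v\in A$ one at a time and puts $uv$ into $B_i$, where $i$ is the value of $d_C(v)$ at that moment. As soon as a bucket holds $q+1$ edges, she offers them to Client, and the bucket becomes empty.

Every edge in $B_i$ has exactly one active endpoint, and that endpoint has degree $i$ in Client's graph. Indeed, offering $B_i$ changes the degree of just one active vertex, and all bucketed edges at that vertex were in $B_i$. For every integer $i$ define
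\[
G_i=\sum_{v\in A}(d_C(v)-i)^++p\sum_{j\ge i}|B_j|,
\]
where $B_j=\emptyset$ for $j<0$. Note that $G_i\ge0$, and that if $G_i>0$ then some active vertex has degree at least $i$.

\begin{lemma}\label{lem:pass}
Let $G_i$ and $G_i'$ be the values before and after a pass. However Client plays,
\[
G_i'\ge(1-p)G_i+pG_{i-1}-p\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Offering $B_j$ does not change $G_i$. For $j\ge i$ the first sum gains $1$ and the second term loses $p(q+1)=1$, and for $j<i$ neither is affected. Let $N_i$ be the number of active vertices of degree at least $i$ before the pass. Each of them contributes an edge to a bucket of index at least $i$, so $G_i'\ge G_i+pN_i$. Finally, $G_{i-1}-G_i=N_i+p|B_{i-1}|\le N_i+1$.
\end{proof}

Suppose that Waiter starts the game with $N$ active vertices, so that $G_i=N(-i)^+$. By Lemma \ref{lem:pass} and induction, after $t$ passes
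\begin{equation}\label{eq:linear}
G_i\ge N\,\E(S_t-i)^+-pt\qquad\text{for all }i.
\end{equation}

\subsubsection{Waiter's Strategy}

There are two losses in \eqref{eq:linear} that we cannot afford. The first is that $N+t\le n$, whereas we need $N$ to be linear in $n$ and $t$ to be almost $n$. Waiter overcomes this by dismissing most of the active vertices halfway through and using them as partners. The second is the error term $pt$, which we reduce by a stopping argument.

\begin{theorem}\label{thm:waiter}
Let $h,m,N,s$ be positive integers, and put
\[
T=2h+1,\qquad P=\Pr(S_{2h}\ge s),\qquad\delta=s+1-Tp.
\]
Suppose that $m\le N\le n-h$, that $m+T\le n$, that $\delta>0$, and that
\[
N\sqrt P\le m,\qquad NP\ge100\,\frac{s+1}\delta.
\]
Then $D(n,q)\ge s+\lfloor p(n-1-T)\rfloor$.
\end{theorem}

\begin{proof}
Waiter's strategy has four stages.
\begin{enumerate}
\item She chooses $N$ active vertices and makes $h$ passes, with distinct partners.
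\item She keeps active only $m$ of these vertices, those of largest degree, breaking ties arbitrarily. If $r$ is the smallest degree among them, she empties $B_0,\dots,B_r$ without offering them. All edges remaining in buckets still have an active endpoint.
\item She makes $h+1$ more passes. The partners are distinct inactive vertices that have not been partners before, which is possible because $n-m-h\ge h+1$.
\item She takes an active vertex $v$ of largest degree. Its $n-1-T$ edges to non-partners are free, and she offers them $q+1$ at a time. This raises $d_C(v)$ by $\lfloor p(n-1-T)\rfloor$.
\end{enumerate}
Fix any play of Client, and let $G_i^t$ be the value of $G_i$ after $t$ passes of stage 3. It suffices to prove that $G_s^{h+1}>0$. The numbers $G_i^t$ are now fixed, and the random variables below serve only to estimate them.

Let $X$ be distributed as $S_h$, and let $\cL$ be the event $X\ge s/2$. Considering two independent copies of $X$ shows that $\Pr(\cL)^2\le P$, so $N\Pr(\cL)\le m$. We claim that
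\begin{equation}\label{eq:select}
G_i^0\ge N\,\E\left[(X-i)^+\one_\cL\right]-(ph+1)\qquad\text{for all }i.
\end{equation}
For $i>r$, stage 2 does not change $G_i$, and \eqref{eq:select} follows from \eqref{eq:linear}. For $i\le r$, let $G_r$ and $B_r$ refer to the end of stage 1. Then
\[
G_i^0=m(r-i)+G_r-p|B_r|\ge N\Pr(\cL)(r-i)+N\,\E(X-r)^+-(ph+1),
\]
and \eqref{eq:select} follows because $(X-i)^+\le(r-i)+(X-r)^+$.

We now follow stage 3 backwards in time along a random walk. Let $Z_0=0,Z_1,\dots,Z_{h+1}$ be as in Lemma \ref{lem:cycle}, independent of $X$, and write $Z=Z_{h+1}$. By Lemma \ref{lem:pass}, the sequence
\[
Y_k=G^{h+1-k}_{s-Z_k}-pk\qquad(0\le k\le h+1)
\]
is a supermartingale. Put $c=p+\delta/(4T)$, and let $\cS$ be the event that $Z_k>ck$ for all $1\le k\le h+1$. Let $\tau$ be the first $k\ge1$ with $Z_k\le ck$, or $h+1$ if there is none. Since $Z_\tau\ge Z_{\tau-1}\ge c(\tau-1)$, Wald's identity gives $(c-p)\E\tau=\E(c\tau-Z_\tau)\le c$. Hence
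\begin{equation}\label{eq:tau}
\E\tau\le\frac{c}{c-p}=\frac{4Tp+\delta}{\delta}\le\frac{4(s+1)}\delta.
\end{equation}
Put $W=(X+Z-s)^+$. By optional stopping, the non-negativity of the $G_i^t$, and \eqref{eq:select},
\[
G_s^{h+1}=Y_0\ge\E Y_\tau\ge\E\left[G^0_{s-Z}\one_\cS\right]-p\,\E\tau\ge N\,\E\left[W\one_\cL\one_\cS\right]-(ph+1)\Pr(\cS)-p\,\E\tau.
\]
On $\cS$ we have $\tau=h+1$ and $Z_1=1$. So $h\Pr(\cS)\le\E\tau$ and $\Pr(\cS)\le p\le p\,\E\tau$, and therefore
\begin{equation}\label{eq:main}
G_s^{h+1}\ge N\,\E\left[W\one_\cL\one_\cS\right]-3p\,\E\tau.
\end{equation}

It remains to bound the main term. Conditioning on $X$ and $Z$ and applying Lemma \ref{lem:cycle}, we get
\begin{equation}\label{eq:split}
\E\left[W\one_\cL\one_\cS\right]\ge\E\left[\left(\frac Z{h+1}-p\right)W\one_\cL\right]-\frac\delta{4T}\,\E W.
\end{equation}
Let $X'$ be an independent copy of $X$. Applying \eqref{eq:stein} to $Z$, with $X$ fixed, shows that the first term on the right equals
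\[
p(1-p)\Pr\left(X+X'\ge s\text{ and }X\ge s/2\right).
\]
This is at least $p(1-p)P/2$, because $X+X'\ge s$ forces one of $X,X'$ to be at least $s/2$. For the second term, note that $X+Z$ is distributed as $S_T$, and that $(X+Z)/T-p\ge\delta/T$ whenever $W>0$. By \eqref{eq:stein} again,
\[
\frac\delta T\,\E W\le\E\left[\left(\frac{X+Z}T-p\right)W\right]=p(1-p)P.
\]
Thus the left-hand side of \eqref{eq:split} is at least $p(1-p)P/4\ge pP/8$. Substituting this and \eqref{eq:tau} into \eqref{eq:main} yields
\[
G_s^{h+1}\ge p\left(\frac{NP}8-\frac{12(s+1)}\delta\right)>0.\qedhere
\]
\end{proof}

\subsubsection{Choice of Parameters}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We show that $\lambda(d)\ge4000$ suffices for all $n\ge n_0$, where $n_0$ is an absolute constant. As $\lambda(d)\le n$, we may then take $C_0=\max\{4000,n_0\}$. All estimates below are uniform in $q$.

We may assume that $d$ is the largest integer with $\lambda(d)\ge4000$. Since $b_{n-1}(d)\ge1/n$, inequality \eqref{eq:chernoff} gives $d-\mu=O(\sqrt{\mu\ln n}+\ln n)$, and in particular $d\le0.6n$. Put
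\[
m=\lceil n^{0.9}\rceil,\quad h=\left\lfloor\frac{n-m-1}2\right\rfloor,\quad T=2h+1,\quad\ell=n-1-T,\quad w=\lfloor p\ell\rfloor,\quad s=d-w,
\]
and let $P$ and $\delta$ be as in Theorem \ref{thm:waiter}. Then $\ell\in\{m-1,m\}$ and $\delta=d+1-\mu+(p\ell-w)$, so
\begin{equation}\label{eq:delta}
1\le d+1-\mu\le\delta=O\left(\sqrt{\mu\ln n}+\ln n\right).
\end{equation}
In particular $s\ge Tp>0$. We establish three estimates.

First,
\begin{equation}\label{eq:step1}
b_{2h}(s)\ge(1-o(1))\,b_{n-1}(d).
\end{equation}
Let $z=b_{2h}(s-1)/b_{2h}(s)$. By \eqref{eq:ratio},
\[
0\le z-1=\frac{\delta-1}{(T-s)p}=O\left(\frac\delta\mu\right).
\]
By log-concavity, $b_{2h}(s-j)\le b_{2h}(s)z^j$ for every integer $j$. As $n-1=2h+(\ell+1)$, this gives
\[
b_{n-1}(d)=\E\,b_{2h}(s+w-S_{\ell+1})\le b_{2h}(s)\,\E z^{S_{\ell+1}-w}\le b_{2h}(s)\exp\left((\ell+1)p(z-1)-w\ln z\right).
\]
If $w=0$, then $\mu=O(n^{0.1})$, so $\delta=O(n^{0.06})$ and the exponent is $O(\ell\delta/n)=o(1)$. If $w\ge1$, then $\mu=\Omega(n^{0.1})$, so $z-1=O(\sqrt{\ln n/\mu})=o(1)$. Using $\ln z\ge(z-1)-(z-1)^2/2$, we see that the exponent is at most
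\[
2(z-1)+p\ell(z-1)^2=o(1)+O(\ell\ln n/n)=o(1).
\]
This proves \eqref{eq:step1}.

Second,
\begin{equation}\label{eq:step2}
8\delta^2\ge s+1.
\end{equation}
Otherwise \eqref{eq:delta} gives $d+1-\mu\le(d+1-\mu)^2<(d+1)/8$. Then $\mu>\frac78(d+1)$ and $(d+1-\mu)^2<\mu/7$. By \eqref{eq:stirling} we get $\lambda(d+1)=\Omega(\sqrt n)$, contradicting the maximality of $d$.

Third,
\begin{equation}\label{eq:step3}
P\ge\frac{s+1}{16\delta}\,b_{2h}(s).
\end{equation}
Let $L=\lfloor(s+1)/(8\delta)\rfloor$. By \eqref{eq:step2} we have $L\le\delta$. So for $s\le j<s+L$, formula \eqref{eq:ratio} gives
\[
\frac{b_{2h}(j+1)}{b_{2h}(j)}\ge1-\frac{2(\delta+L)}{s+1}\ge1-\frac{4\delta}{s+1}\ge1-\frac1{2L}.
\]
Hence $b_{2h}(j)\ge b_{2h}(s)/2$ for all $L+1$ integers $j\in[s,s+L]$, and \eqref{eq:step3} follows.

Now take $N=\min\{\lfloor n/2\rfloor,\lfloor m/\sqrt P\rfloor\}$. Then $m\le N\le n-h$, $m+T\le n$ and $N\sqrt P\le m$. If $N=\lfloor n/2\rfloor$, then by \eqref{eq:step1} and \eqref{eq:step3},
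\[
NP\ge(1-o(1))\frac{\lambda(d)}{32}\cdot\frac{s+1}\delta\ge100\,\frac{s+1}\delta.
\]
Otherwise $\sqrt P>2m/n$, so $NP\ge m\sqrt P/2\ge n^{0.8}$, while $(s+1)/\delta=O(\sqrt n)$ by \eqref{eq:step2}. In both cases Theorem \ref{thm:waiter} applies and gives $D(n,q)\ge s+w=d$.
\end{proof}

\section{Specific Biases}\label{sec:biases}

\subsection{Small and Intermediate Bias}

By Theorems \ref{thm:upper} and \ref{thm:lower}, we only have to locate the point where $\ln\lambda(d)$ is bounded.

\begin{proof}[Proof of Theorems \ref{thm:unbiased} and \ref{thm:small}]
Here $\mu/\ln n\to\infty$. Put $\sigma^2=\mu(1-p)$. For an integer $d=\mu+y$ with $0\le y=o(\mu)$, estimate \eqref{eq:stirling} and the Taylor expansion of $I$ at $p$ give
\[
\ln\lambda(d)=\ln\frac n{\sqrt\mu}-\frac{y^2}{2\sigma^2}\left(1+O\left(\frac y\mu\right)\right)+O(1).
\]
Note that $\ln(n/\sqrt\mu)=\frac12\ln(qn)+O(1)$ and $\ln(qn)=\Theta(\ln n)$. Let
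\[
y_0=\sigma\sqrt{\ln(qn)},\qquad\eta=\frac1{\ln n}+\sqrt{\frac{\ln n}\mu}=o(1).
\]
For $y=(1+\beta)y_0$ with $\beta=o(1)$ we obtain
\[
\ln\lambda(d)=-(1+o(1))\beta\ln(qn)+O(\eta\ln n).
\]
Since $\eta\ln n\ge1$, there is an absolute constant $C$ such that $\lambda(d)\le10^{-5}$ if $\beta\ge C\eta$, and $\lambda(d)\ge C_0$ if $\beta\le-C\eta$. Rounding $d$ to an integer changes $\beta$ by at most $1/y_0=O(\eta)$. Therefore $D(n,q)=\mu+(1+O(\eta))y_0$. As $\mu=\frac n{q+1}+O(1)$ and $y_0=\frac{\sqrt{q(n-1)\ln(qn)}}{q+1}$, this is Theorem \ref{thm:small}. The case $q=1$ is Theorem \ref{thm:unbiased}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:medium}]
Here $\mu=\frac n{q+1}+o(1)=\frac{\ln n}t+o(1)$. Let $d=c\mu+y$ be an integer with $y=O_t(\ln\ln n)$. Then
\[
(n-1)\,I\left(\frac d{n-1}\right)=d\ln\frac d\mu-d+\mu+o(1)=t\mu+y\ln c+o(1).
\]
By \eqref{eq:stirling}, $\ln\lambda(d)=-y\ln c-\frac12\ln\ln n+O_t(1)$. Now apply Theorems \ref{thm:upper} and \ref{thm:lower} with $y=-\frac{\ln\ln n}{2\ln c}\pm O_t(1)$.
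\end{proof}

\subsection{Large Bias}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $\mu=o(\ln n)$. Since $\lambda(\lfloor np\rfloor)\ge1$, we have $d^*+1>\mu$. In fact $(d^*+1)/\mu\to\infty$. Otherwise, along a subsequence, \eqref{eq:stirling} would give $\lambda(d^*+1)=n^{1-o(1)}$, contrary to the definition of $d^*$. By \eqref{eq:ratio}, it follows that
\[
\lambda(j)\le\frac{2\mu}j\,\lambda(j-1)=o(1)\cdot\lambda(j-1)\qquad\text{for }j\ge\max\{d^*,1\}.
\]
Hence $\lambda(d^*+2)=o(1)$, and Theorem \ref{thm:upper} gives $D(n,q)\le d^*+1$. If $d^*\le1$, the lower bound is trivial. If $d^*\ge2$, then $d^*-1\ge\mu$ and $\lambda(d^*-1)\ge C_0$ for large $n$, so Theorem \ref{thm:lower} gives $D(n,q)\ge d^*-1$.
\end{proof}

To get the exact constant for fixed $d$, Waiter must profit from both endpoints of each edge. She does so with a variant of the Bucket Process in which the buckets are indexed by pairs of degrees.

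\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $q_0=(d!)^{-1/d}n^{1+1/d}$. Client's side is the first moment bound, as in \cite{KT}. We have $(j-d+1)^+\le\binom jd$ for all integers $j\ge0$, so
\[
n\,\E(S_{n-1}-d+1)^+\le n\binom{n-1}dp^d<(pq_0)^d.
\]
By Proposition \ref{prop:first}, Client wins if $q+1\ge q_0$.

For Waiter's side, fix $0<\varepsilon<\frac12$. By monotonicity in the bias, it suffices to show that she wins when $q+1=\lfloor(1-\varepsilon)q_0\rfloor$ and $n$ is large. Let $n'\in\{n-1,n\}$ be even, and let $t=\lfloor(1-\varepsilon/2)n\rfloor$. Waiter fixes $t$ edge-disjoint perfect matchings on a set of $n'$ vertices, and goes through their edges, one matching after another. When she reaches an edge, she labels its two ends with their current degrees in Client's graph; these labels never change. If both labels are at most $d-2$, the edge goes into a bucket indexed by the unordered pair of labels, and a bucket is offered as soon as it holds $q+1$ edges. Otherwise the edge goes into a \textit{reserve}.

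We may assume that no vertex reaches degree $d$ during this process. We may also assume that the reserve never holds $q+1$ edges, since Waiter would win by offering them. Call an edge \textit{waiting} if it is in a bucket or in the reserve. There are $\binom d2$ buckets, so the waiting edges have at most $d^2q$ ends in total. Summing over the $n'$ vertices, define
\[
G_i=\sum_v(d_C(v)-i)^++p\cdot\#\{\text{ends of waiting edges with label at least }i\}.
\]
Offering a bucket does not decrease $G_i$, because the degree of an endpoint is at least its label. If $N_i$ vertices have degree at least $i$ before a matching is processed, then processing it increases $G_i$ by at least $pN_i$. Moreover $G_{i-1}-G_i\le N_i+d^2$. Exactly as in Lemma \ref{lem:pass} and \eqref{eq:linear}, we conclude that after all $t$ matchings
\[
G_{d-1}\ge n'\,\E(S_t-d+1)^+-d^2pt\ge n'b_t(d)-o(1)=\left(\frac{1-\varepsilon/2}{1-\varepsilon}\right)^d+o(1)\ge1+\frac\varepsilon2,
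\]
where we used $pt=O(n^{-1/d})$.

No degree exceeds $d-1$, so the first sum in $G_{d-1}$ is zero. Hence the edges of the reserve have at least $(1+\varepsilon/2)(q+1)$ ends with label $d-1$. The reserve has at most $q$ edges, so at least $\varepsilon q/2$ of them lie inside the set $U$ of vertices of degree $d-1$. Thus $|U|\ge\sqrt{\varepsilon q}$. Every vertex has at least $\varepsilon n/3$ edges outside the matchings, and these are free. The number of free edges touching $U$ is therefore $\Omega(n\sqrt q)$. This exceeds $q$, because $q=O(n^{3/2})$ for $d\ge2$. Waiter offers $q+1$ of these edges and wins.
\end{proof}

\section{Concluding remarks and open questions}

We have shown that, for every bias, the Waiter-Client Maximum Degree game is decided by the single quantity $\lambda(d)$, unless it lies between two absolute constants. In the unbiased game the two players' graphs can be interchanged, up to one edge, as observed in \cite{KT}. So Theorem \ref{thm:unbiased} also shows that the largest minimum degree which Client can guarantee in his own graph is $\frac n2-\frac12\sqrt{n\ln n}+O(\sqrt{n/\ln n})$.

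We have not tried to optimize the constants in Theorems \ref{thm:upper} and \ref{thm:lower}, and no single constant is critical in all ranges. At the critical bias, $\lambda(d)$ tends to $1$ for fixed $d\ge2$ by Theorem \ref{thm:star}. For $d=1$ the critical bias is $\binom n2$, and $\lambda(1)$ tends to $2$. For $q=1$, finding the critical value of $\lambda(d)$ amounts to finding a third term in Theorem \ref{thm:unbiased}, which our arguments do not give.

\begin{question}
Is there a constant $\kappa$ such that $D(n,1)=\frac n2+\frac12\sqrt{n\ln n}+(\kappa+o(1))\sqrt{n/\ln n}$? If so, what is its value?
\end{question}

One motivation for \cite{KT} was the unbiased Maker-Breaker version of the game, in which the players claim edges alternately. There the excess of Maker's maximum degree over $n/2$ is known to be $\Omega(\sqrt n)$ and $O(\sqrt{n\ln n})$; see \cite{BeckBook,AKSS}. Our results do not narrow this gap. They do show that the random graph can overestimate the second term of a degree game, which makes the following question natural.

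\begin{question}
In the unbiased Maker-Breaker game on $E(K_n)$, can Breaker keep Maker's maximum degree below $\frac n2+o(\sqrt{n\ln n})$?
\end{question}

\end{document}
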